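\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\xto}{\xrightarrow{x}}

\title{A counting proof that decomposable point sets are Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be a positive integer.
A planar point set $Q$ is \emph{$(k,2)$-Ramsey} if some finite point set contains, however its pairs are colored with $k$ colors, a subset that has the order type of $Q$ and whose pairs all have one color.
Balko, Kyn\v{c}l, Langerman, and Pilz proved that all decomposable point sets have this property.

We give a short proof of their theorem, in its ordered and off-diagonal form, that needs no tool beyond the pigeonhole principle.
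We fix one set of $2^N$ points and show that the size of any subset that can be colored without the desired copy is bounded by a polynomial in $N$.
We also shorten their application to binary predicates, and we show that $2^{O(k^2n^3\log k)}$ points suffice when $Q$ has $n$ points and $k\ge2$.
\end{abstract}

%========================================================================
\section{Introduction}
\label{sec-introduction}

This note concerns colorings of pairs of points in the plane and the configurations that can be forced to appear in one color.
We follow the terminology of Balko, Kyn\v{c}l, Langerman, and Pilz~\cite{bklp}.

Throughout, a \emph{point set} is a finite subset of $\mathbb{R}^2$ with no three points on a line and no two points on a vertical line.
We write $[k]$ for $\{1,\dots,k\}$, and logarithms are binary.
Two point sets have the same \emph{order type} if some bijection between them preserves the orientation of every ordered triple.
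They have the same \emph{signature} if such a bijection can be chosen to preserve the left-to-right order as well.
By a \emph{copy} of $Q$ we always mean a set with the signature of $Q$.

Suppose that the pairs of points of a point set $P$ are colored with colors from $[k]$.
An \emph{$i$-copy} of $Q$ is a copy of $Q$ in $P$ all of whose pairs have color $i$.
Given nonempty point sets $Q_1,\dots,Q_k$, we call the coloring \emph{bad} if there is no $i\in[k]$ for which $P$ contains an $i$-copy of $Q_i$.
The notation $P\xto(Q_1,\dots,Q_k)^2$ means that $P$ has no bad coloring, and we then call $P$ a \emph{host}.
A point set $Q$ is \emph{$(k,2)$-Ramsey} if there is a point set in which every $k$-coloring of pairs is constant on the pairs of some subset with the order type of $Q$.
This certainly holds if the $k$-tuple $(Q,\dots,Q)$ has a host.

%------------------------------------------------------------------------
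\subsection{Ramsey-type results for point sets and trees}

Ne\v{s}et\v{r}il and Valtr~\cite{nv} found point sets that are not $(2,2)$-Ramsey, and they showed that a triangle with one interior point is $(k,2)$-Ramsey for all $k$.
The main result of~\cite{bklp} extends the latter statement to all decomposable sets, which we define in Section~\ref{sec-results}.

The proof in~\cite{bklp} is an induction that builds a new host in every step with the help of two auxiliary Ramsey theorems.
The first~\cite[Lemma~8]{bklp} deals with colorings of points and is proved by iterated substitution of point sets.
The second~\cite[Lemma~9]{bklp} makes all pairs between two parts monochromatic.
It applies the first one twice, once with exponentially many colors.
The resulting hosts have size of tower type.

The signature of a decomposable set carries the same information as a plane binary tree whose leaves are the points.
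The theorem can therefore also be deduced from the Ramsey theorem for such trees, which is more general in that it allows coloring the copies of any fixed tree.
Bodirsky and Piguet~\cite{bp} prove that theorem directly, again using iterated substitution and colorings whose colors are themselves colorings.
They note that it follows from work of Milliken~\cite{milliken}, which builds on that of Deuber~\cite{deuber}.
Recently, Lee~\cite{lee} derived it from the partite construction.
We use none of these results.

%------------------------------------------------------------------------
\subsection{Binary predicates}

A \emph{binary predicate} $\Gamma$ with finite codomain $Z$ assigns to each point set $P$ a function $\Gamma_P$ from the ordered pairs of distinct points of $P$ to $Z$.
It is \emph{locally consistent on $P$} if the following holds for all distinct three-point subsets $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ of $P$: whenever $\Gamma_P(a_i,a_j)=\Gamma_P(b_i,b_j)$ for all $i\ne j$, the triples $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ are oriented alike.
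The Ramsey theorem was used in~\cite{bklp} to rule out a predicate that is locally consistent on every point set.

%========================================================================
\section{Our results}
\label{sec-results}

A \emph{splitting} of a point set is a partition into a nonempty \emph{left part} $P_1$ and a nonempty \emph{right part} $P_2$ such that all of $P_1$ is to the left of all of $P_2$, the set $P_2$ is above each line spanned by $P_1$, and the set $P_1$ is below each line spanned by $P_2$.
The class of \emph{decomposable} sets is defined recursively: it consists of the one-point sets and of the sets that have a splitting into two decomposable parts.

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorems~3 and~7]{bklp}}]
\label{thm-main}
For every $k\ge1$ and all decomposable sets $Q_1,\dots,Q_k$, some point set $P$ satisfies $P\xto(Q_1,\dots,Q_k)^2$.
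In particular, every decomposable set is $(k,2)$-Ramsey.
\end{theorem}

We keep the induction of~\cite{bklp}, in which one of the sets $Q_i$ is replaced by one of its parts.
The difference is that our host stays fixed and we prove that \emph{all of its large subsets} are hosts too.
Since only the cardinality of a subset then matters, the pigeonhole principle replaces both auxiliary Ramsey theorems.

The two counting devices that we combine are classical.
We count common neighborhoods in the manner of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{kst}, and we obtain a polynomial bound from a recurrence as in the Sauer--Shelah lemma~\cite{sauer,shelah}.
Pach, Solymosi, and Tardos~\cite{pst} used a count of the latter kind for vertex colorings of trees.

Next, we observe that the result on predicates needs no case analysis if one makes use of the left-to-right order in Theorem~\ref{thm-main}.

\begin{theorem}[{\cite[Theorem~4]{bklp}}]
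\label{thm-predicate}
For each finite set $Z$, there is a point set on which every binary predicate with codomain $Z$ fails to be locally consistent.
\end{theorem}

Finally, a sharper count in one step of our proof gives hosts of single exponential size.
We are not aware of an earlier bound of this kind.

\begin{theorem}
\label{thm-size}
If $k\ge2$ and $Q_1,\dots,Q_k$ are decomposable sets with at most $n$ points each, then the host in Theorem~\ref{thm-main} can be chosen with $2^N$ points, where $N=16k^2n^3\lceil\log k\rceil$.
\end{theorem}

Section~\ref{sec-main} contains the entire proof of Theorem~\ref{thm-main}.
The two supplements, Theorems~\ref{thm-predicate} and~\ref{thm-size}, are treated in Sections~\ref{sec-predicate} and~\ref{sec-size}, and Section~\ref{sec-final} lists what remains open about the bounds.

%========================================================================
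\section{Proof of Theorem~\ref{thm-main}}
\label{sec-main}

Consider three points, listed from left to right, that meet both parts of a splitting.
They are oriented counterclockwise if two of them are in the left part, and clockwise if two of them are in the right part.
This gives the only property of splittings that we need.

\begin{observation}
\label{obs-join}
Let $P_1\cup P_2$ and $Q^1\cup Q^2$ be splittings.
The union of a copy of $Q^1$ in $P_1$ and a copy of $Q^2$ in $P_2$ is a copy of $Q^1\cup Q^2$.\qed
\end{observation}

Let $B_0$ be a single point.
For $N\ge1$, let $B_N$ be the union of $B_{N-1}$ and a translate of $B_{N-1}$, moved first to the right of $B_{N-1}$ and then so far up that the two \emph{halves} form a splitting.
As $|B_N|=2^N$ eventually exceeds every polynomial in $N$, the next statement shows that $B_N$ is a host for all large $N$, and so it implies Theorem~\ref{thm-main}.

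\begin{theorem}
\label{thm-polynomial}
Let $Q_1,\dots,Q_k$ be decomposable sets, and let $f(N)$ be the largest size of a subset of $B_N$ that has a bad coloring.
Then $f(N)$ is bounded by a polynomial in~$N$.
\end{theorem}

\begin{proof}
We use induction on $|Q_1|+\dots+|Q_k|$.
If some $Q_i$ is a single point, then $f(N)=0$.
Otherwise, let $n=\max_i|Q_i|$ and split each $Q_i$ into a decomposable left part $Q_i^1$ and a decomposable right part $Q_i^2$.
Replacing one set $Q_i$ by $Q_i^1$ or by $Q_i^2$ gives $2k$ smaller instances of the theorem.
Let $m=m(N)$ be the maximum of their $2k$ values $f(N)$.
By induction, $m$ is bounded by a polynomial in $N$.

Let $N\ge1$ and fix a bad coloring of a set $S\subseteq B_N$.
Since $S$ contains no $j$-copy of $Q_j$ for any $j$, the choice of $m$ gives the following.
\begin{itemize}
\item[(a)] For every $i\in[k]$, any $m+1$ points of $S$ contain an $i$-copy of $Q_i^1$ and an $i$-copy of~$Q_i^2$.
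\end{itemize}
Let $L$ and $R$ be the intersections of $S$ with the left and the right half of $B_N$.
For $A\subseteq L$, let $R_i(A)$ be the set of points of $R$ joined in color $i$ to all points of $A$.
\begin{itemize}
\item[(b)] If $A\subseteq L$ is an $i$-copy of $Q_i^1$, then $|R_i(A)|\le m$.
\end{itemize}
Indeed, otherwise $R_i(A)$ contains an $i$-copy of $Q_i^2$ by~(a), and its union with $A$ is an $i$-copy of $Q_i$ by Observation~\ref{obs-join}.

We claim that one of $L$ and $R$ has at most $km(km+1)^n$ points.
We may assume that $|L|>km$, and we fix a set $L_0\subseteq L$ of $km+1$ points.
Each point of $R$ is joined to $m+1$ points of $L_0$ in some color $i$.
By~(a), it lies in $R_i(A)$ for some $i$-copy $A\subseteq L_0$ of $Q_i^1$.
There are at most $k(km+1)^n$ such pairs $(i,A)$, so~(b) gives $|R|\le km(km+1)^n$, as claimed.

Both halves of $B_N$ are translates of $B_{N-1}$, so $|L|,|R|\le f(N-1)$.
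Hence
\[
f(N)\le f(N-1)+km(km+1)^n .
\]
The last term is bounded by a polynomial in $N$, and $f(0)\le1$.
Summing these inequalities shows that $f(N)$ is bounded by a polynomial in $N$ as well.
\end{proof}

%========================================================================
\section{Proof of Theorem~\ref{thm-predicate}}
\label{sec-predicate}

The four-point set $B_2$ is decomposable.
Let $P$ be a host given by Theorem~\ref{thm-main} for $k=|Z|^2$ and $Q_1=\dots=Q_k=B_2$.
Given a predicate $\Gamma$ with codomain $Z$, color each pair $\{u,v\}$ of points of $P$, where $u$ is to the left of $v$, with $(\Gamma_P(u,v),\Gamma_P(v,u))$.
Let $p_1,p_2,p_3,p_4$ be the points of a monochromatic copy of $B_2$, from left to right.
Then $\Gamma_P(p_i,p_j)=\Gamma_P(p_{i+1},p_{j+1})$ for all distinct $i,j\in[3]$.
But $(p_1,p_2,p_3)$ is oriented counterclockwise and $(p_2,p_3,p_4)$ clockwise, so $\Gamma$ is not locally consistent on $P$.\qed

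%========================================================================
\section{Proof of Theorem~\ref{thm-size}}
\label{sec-size}

We repeat the proof of Theorem~\ref{thm-polynomial}, with the set $L_0$ replaced by the common neighborhood of a few random points.
This is the method of dependent random choice~\cite{fs}.
Nenadov~\cite{nenadov} uses it in a closely related way to join two smaller copies in his bound on induced Ramsey numbers of graphs.

Fix $k$, $n$, and $N$ as in the statement and put $t=\lceil\sqrt{nN/\log k}\,\rceil$, so that $k^{t^2}\ge2^{nN}$.
We prove by induction on $\sigma=|Q_1|+\dots+|Q_k|$ that all decomposable sets $Q_1,\dots,Q_k$ with at most $n$ points each satisfy
\begin{equation}
\label{eq-bound}
f(N)\le(2Nk^t)^{\sigma}.
\end{equation}
This is trivial if some $Q_i$ is a single point.
Otherwise, put $m=(2Nk^t)^{\sigma-1}$ and $s=2k^tm$.
Let $1\le j\le N$, fix a bad coloring of a set $S\subseteq B_j$, and let $L$ and $R$ be the intersections of $S$ with the two halves of $B_j$.
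Since $B_j\subseteq B_N$, the induction hypothesis yields statements~(a) and~(b) with this value of $m$.

We claim that $\min\{|L|,|R|\}<s$.
If not, then we delete points so that $|L|=|R|=s$, and we note that $s\le2^N$.
Some color $i$ appears on at least $s^2/k$ pairs between $L$ and $R$.
Pick $t$ points of $R$ uniformly and independently at random, and let $U$ be the set of points of $L$ joined to all of them in color $i$.
Let $X$ be the number of $i$-copies of $Q_i^1$ in $U$.
A set $A\subseteq L$ is contained in $U$ with probability $(|R_i(A)|/s)^t$.
Using convexity for $|U|$ and~(b) for $X$, we get
\[
\mathbf{E}|U|\ge sk^{-t}=2m
\qquad\text{and}\qquad
\mathbf{E}X\le s^n(m/s)^t\le2^{nN}(2k^t)^{-t}<1 .
\]
Deleting one point from each of the $X$ copies leaves at most $m$ points of $U$, by~(a).
Thus $|U|\le m+X$, and taking expectations gives $2m<m+1$.
This is impossible, as $m\ge1$.

It follows that $f(j)\le f(j-1)+s-1$ for all $j\in[N]$.
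Hence $f(N)\le1+N(s-1)\le Ns$, which is~\eqref{eq-bound}.
Finally, we have $\sigma\le kn$ and $2Nk\le32k^4n^3\le(kn)^9$, so the logarithm of the right side of~\eqref{eq-bound} is at most
\[
kn\log(2Nk)+kn\sqrt{nN\log k}\le9k^2n^2+\frac N4<N .
\]
Therefore $f(N)<2^N$, and $B_N$ is a host.\qed

%========================================================================
\section{Final remarks}
\label{sec-final}

%------------------------------------------------------------------------
\subsection{The size of a host}

For two colors and a decomposable set $Q$ of $n\ge3$ points, Theorem~\ref{thm-size} provides a host with $2^{O(n^3)}$ points.
Every host has at least $2^{n/2}$ points, by the bound of Erd\H{o}s~\cite{erdos} on Ramsey numbers of complete graphs.

\begin{problem}
Does every decomposable set $Q$ of $n$ points admit a point set $P$ of size $2^{O(n)}$ with $P\xto(Q,Q)^2$?
\end{problem}

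%------------------------------------------------------------------------
\subsection{Predicates on small point sets}

Let $h(k)$ be the largest $n$ such that some binary predicate with $k$ values is locally consistent on all $n$-point sets and encodes their order types in the sense of~\cite{bklp}.
It is shown there that $h(k)$ is finite and at least $\Omega(k^{3/2})$.
The argument of Section~\ref{sec-predicate} applies to every point set that contains the host, so Theorem~\ref{thm-size} with $k^2$ colors and $n=4$ gives $h(k)\le2^{O(k^4\log k)}$.
We do not know whether $h$ grows polynomially.

\begin{thebibliography}{99}

\bibitem{bklp}
M.~Balko, J.~Kyn\v{c}l, S.~Langerman, and A.~Pilz,
Induced Ramsey-type results and binary predicates for point sets,
\emph{Electron. J. Combin.} 24(4) (2017), \#P4.24; arXiv:1705.01909.

\bibitem{bp}
M.~Bodirsky and D.~Piguet,
Finite trees are Ramsey under topological embeddings,
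arXiv:1002.1557 (2010).

\bibitem{deuber}
W.~Deuber,
A generalization of Ramsey's theorem for regular trees,
\emph{J. Combin. Theory Ser. B} 18 (1975), 18--23.

\bibitem{erdos}
P.~Erd\H{o}s,
Some remarks on the theory of graphs,
\emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{fs}
J.~Fox and B.~Sudakov,
Dependent random choice,
\emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{kst}
T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an,
On a problem of K.~Zarankiewicz,
\emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{lee}
H.~Lee,
Ramsey properties of trees and $C$-relations via the partite construction,
arXiv:2610.18402 (2026).

\bibitem{milliken}
K.~R.~Milliken,
A Ramsey theorem for trees,
\emph{J. Combin. Theory Ser. A} 26 (1979), 215--237.

\bibitem{nenadov}
R.~Nenadov,
Erd\H{o}s--Szekeres bound for induced Ramsey numbers,
arXiv:2611.36811 (2026).

\bibitem{nv}
J.~Ne\v{s}et\v{r}il and P.~Valtr,
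A Ramsey-type theorem in the plane,
\emph{Combin. Probab. Comput.} 3 (1994), 127--135.

\bibitem{pst}
J.~Pach, J.~Solymosi, and G.~Tardos,
Remarks on a Ramsey theory for trees,
\emph{Combinatorica} 32 (2012), 473--482; arXiv:1107.5301.

\bibitem{sauer}
N.~Sauer,
On the density of families of sets,
\emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{shelah}
S.~Shelah,
A combinatorial problem; stability and order for models and theories in infinitary languages,
\emph{Pacific J. Math.} 41 (1972), 247--261.

\end{thebibliography}

\end{document}
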